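# Eigenvalue bounds through a generalized inradius, without Hardy inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Laptev and Suragan gave lower bounds for the bottom of the spectrum of polyharmonic operators, the Heisenberg sub-Laplacian and the Robin Laplacian, in terms of the largest fraction of a ball that the domain occupies. The known proofs combine a Hardy inequality for each operator with a geometric estimate of its weight. We give a proof that needs neither ingredient: we apply Taylor's formula along a fixed shift and average over the shift. This proves the polyharmonic and Heisenberg theorems in full, with better constants. The Robin theorem is known to be false as stated in high dimensions. We prove a version that is valid in every dimension and implies the stated one for $d\le 350$.

## 1. Introduction

### 1.1. Setting

Let $\Omega$ be a nonempty open set, and let $\|\cdot\|$ be the norm of $L^2(\Omega)$. We study $\lambda=\inf Q[u]/\|u\|^2$ for three quadratic forms. It suffices to consider real-valued $u$.

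**(P) Polyharmonic operator.** Here $\Omega\subset\mathbb R^d$, $m\geq 1$ is an integer, and
$$Q[u]=\int_{\mathbb R^d}|\xi|^{2m}|\hat u(\xi)|^2\,d\xi,\qquad u\in C_c^\infty(\Omega),$$
with the unitary Fourier transform. Thus $\lambda$ is the bottom of the spectrum of $(-\Delta)^m$ with Dirichlet conditions.

**(H) Heisenberg sub-Laplacian.** Here $\Omega\subset\mathbb H^N=\mathbb R^{2N}\times\mathbb R$, with
$$(z,t)\circ(z',t')=(z+z',\,t+t'+\tfrac12 z\cdot Jz'),\qquad Z=\nabla_z-\tfrac12 (Jz)\,\partial_t,$$
where $J$ is the standard antisymmetric symplectic matrix. The form is $Q[u]=\int|Zu|^2$ for $u\in C_c^1(\Omega)$. In this case we put $d=2N$ and $m=1$.

**(R) Robin Laplacian.** Here $\Omega\subset\mathbb R^d$, $d\ge2$, has uniformly Lipschitz boundary, $\sigma>0$, and
$$Q[u]=\int_\Omega|\nabla u|^2\,dx+\sigma\int_{\partial\Omega}u^2\,dS,\qquad u\in H^1(\Omega).$$

For $h\in\mathbb R^d$ define the shift $\tau_hx=x+h$ in cases (P) and (R), and $\tau_hx=x\circ(h,0)$ in case (H). Each $\tau_h$ is affine with determinant one, so it preserves Lebesgue measure. With $B_r=\{h\in\mathbb R^d:|h|<r\}$, put
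$$\Psi_r=\sup_{x\in\Omega}\frac{|\{h\in B_r:\tau_hx\in\Omega\}|}{|B_r|}\in(0,1].$$
In the Euclidean cases this is $\sup_{x\in\Omega}|\Omega\cap B_r(x)|/|B_r|$. In case (H) it is the quantity $\tilde\Psi_r$ of [FLS], because $h\mapsto x\circ(h,0)$ is an affine parametrization of the horizontal hyperplane through $x$.

### 1.2. Known results

For the Dirichlet Laplacian, lower bounds in terms of volume fractions of balls go back to Lieb [Li], who used the Faber–Krahn inequality. Davies [D, Theorem 1.5.11] and Frank and Larson [FL] obtained such bounds from Davies's Hardy inequality.

Set
$$\beta=\frac{2m}{d},\qquad q=\frac{2m}{d+2m},\qquad c=\frac{q^{-\beta}}{1-q},\qquad C=\frac{(2m-1)!!}{4^m}\,d(d+2)\cdots(d+2m-2).$$
Frank, Laptev and Suragan [FLS, Theorems 2.3 and 2.5] proved that in cases (P) and (H), for all $r>0$,
$$r^{2m}\lambda\ge cC\,(1-\Psi_r)\qquad\text{and}\qquad r^{2m}\lambda\ge C\,(\Psi_r^{-\beta}-1).\tag{1}$$
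In case (H) the constants are $cC=\frac12(N+1)^{(N+1)/N}$ and $C=N/2$. In case (R), [FLS, Theorem 2.1] states the inequality
$$\lambda\ge\frac{d\,\sigma^2}{(\theta+2\sigma r)^2}\,(1-\Psi_r)\tag{2}$$
with $\theta=1$.

Their proofs have two parts.

- The first is a Hardy inequality whose weight is a spherical mean of inverse powers of directional distances to the boundary. For (P) this is Owen's Hardy–Rellich inequality [O]. For (H) it is proved in [FLS], refining [PRS]. For (R) it is quoted from Kovařík and Laptev [KL].
- The second is a lower bound for this weight in terms of the volume fraction.

Batbold [B] found the sharp form of the second part. It allows one to replace $\Psi_r^{-\beta}-1$ by $\Psi_r^{-\beta}$ in (1) when $\Psi_r\le q$, with the same constants. He showed that this power bound follows from the linear one by changing the radius, and he also gave bounds that use all radii at once.

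Batbold further showed that **(2) with $\theta=1$ is false** for a box in dimension $2049$. (The Hardy inequality of [KL, Theorem 4.2] is quoted in [FLS] with an extra factor $d$.) He proved corrected Robin bounds, again through a Hardy inequality.

### 1.3. What is new

Our main contribution is a proof that removes both parts of the earlier argument. It uses no Hardy inequality, not even in one dimension, so there is no weight to estimate. One argument covers (P) and (H), and (R) needs one additional boundary term. The constants also improve.

**Theorem 1.** *In cases (P) and (H), let*
$$K=\frac{(m!)^2}{(2m-1)!!}\,(d+2)(d+4)\cdots(d+2m).$$
*Then for every $r>0$,*
$$r^{2m}\lambda\ge K\,(1-\Psi_r),\tag{3}$$
$$r^{2m}\lambda\ge \frac Kc\,\Psi_r^{-\beta}\qquad\text{if }\Psi_r\le q.\tag{4}$$
*Moreover, $K/c>\frac4e\,C>C$, and both inequalities in (1) hold with $K/c$ in place of $C$.*

Let $v_d$ be the volume of the unit ball of $\mathbb R^d$, and let $\kappa_d=\dfrac{v_{d-1}}{(d+1)v_d}$.

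**Theorem 2.** *In case (R), for every $r>0$,*
$$\lambda\ge\left(\frac{r^2}{d+2}+\frac{\kappa_d\,r}{\sigma}\right)^{-1}(1-\Psi_r).\tag{5}$$
*Consequently, (2) holds in every dimension with $\theta=\sqrt{d/350}$. In particular, it holds with $\theta=1$ for $d\le350$.*

In every dimension, Theorem 2 implies the bound $\lambda\ge\sigma^2(1+2\sigma r)^{-2}(1-\Psi_r)$, which is what the argument of [FLS] gives when [KL] is quoted correctly. As $\sigma\to0$, the bound (5) is of order $\sigma$ rather than $\sigma^2$.

In Section 5 we show that (2) can hold for all $\Omega,\sigma,r$ only if $\theta>\sqrt{(d-1)/652}$. So our correction has the optimal order in $d$, and the statement with $\theta=1$ is false for all $d\ge653$. We do not decide whether $\theta=1$ is admissible for $351\le d\le652$.

The estimate $\|u(\cdot+h)-u\|_{L^2}\le\|h\cdot\nabla u\|_{L^2}$ is classical. The idea of averaging such an estimate over a ball is familiar from the isoperimetric inequality of Coulhon and Saloff-Coste [CS]. The change of radius that leads from (3) to (4) appears in [B, §4.2].

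## 2. Averaging over shifts

Write $\langle\,\cdot\,\rangle$ for the mean over $h\in B_r$, and let
$$E_h=\{x\in\Omega:\ \tau_hx\notin\Omega\}$$
be the set of points that the shift moves out of $\Omega$. By the definition of $\Psi_r$, each $x\in\Omega$ lies in $E_h$ for at least a fraction $1-\Psi_r$ of the vectors $h\in B_r$. Fubini's theorem gives
$$(1-\Psi_r)\,\|u\|^2\le\big\langle\|u\|_{L^2(E_h)}^2\big\rangle.\tag{6}$$
It therefore suffices to estimate $\|u\|_{L^2(E_h)}$ for a fixed $h$.

All constants come from the standard moments of a ball: for $\xi\in\mathbb R^d$,
$$\big\langle(h\cdot\xi)^{2m}\big\rangle=\frac{(2m-1)!!\;r^{2m}|\xi|^{2m}}{(d+2)(d+4)\cdots(d+2m)},\qquad \big\langle(h\cdot\xi)_+\big\rangle=\kappa_d\,r|\xi|.\tag{7}$$
To check these, take $r=|\xi|=1$. Slicing the ball gives the Beta integral
$$I_k:=\langle|h\cdot\xi|^k\rangle=\frac{2v_{d-1}}{v_d}\int_0^1s^k(1-s^2)^{(d-1)/2}\,ds,$$
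for which $I_0=1$, $I_1=2\kappa_d$ and $I_{k+2}=\frac{k+1}{d+k+2}I_k$.

## 3. Proof of Theorem 1

**The linear bound.** Extend $u$ by zero. Let $D_h=h\cdot\nabla$ in case (P) and $D_h=h\cdot Z$ in case (H). In both cases
$$\frac{d}{ds}\,u(\tau_{sh}x)=(D_hu)(\tau_{sh}x).$$
In case (H), with $x=(z,t)$, both sides equal $h\cdot\nabla_zu+\frac12(z\cdot Jh)\,\partial_tu$ at $\tau_{sh}x$, because $J$ is antisymmetric.

If $x\in E_h$, then $s\mapsto u(\tau_{sh}x)$ vanishes near $s=1$, since $u$ has compact support in $\Omega$. Taylor's formula at $s=1$ gives
$$u(x)=\frac{(-1)^m}{(m-1)!}\int_0^1s^{m-1}\,(D_h^mu)(\tau_{sh}x)\,ds .$$
Since $\tau_{sh}$ preserves measure, Minkowski's inequality yields
$$\|u\|_{L^2(E_h)}\le\frac1{m!}\,\|D_h^mu\|.$$
Inserting this in (6), we get
$$(1-\Psi_r)\,\|u\|^2\le\frac{1}{(m!)^2}\big\langle\|D_h^mu\|^2\big\rangle=\frac{r^{2m}}{K}\,Q[u].$$
The last equality is (7), applied under the integral sign to $\|D_h^mu\|^2=\int(h\cdot\xi)^{2m}|\hat u|^2\,d\xi$ in case (P), and to $\|D_hu\|^2=\int(h\cdot Zu)^2$ in case (H). This proves (3).

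**The power bound.** Suppose $\Psi_r\le q$, and put $\rho=r(\Psi_r/q)^{1/d}\le r$. Since $B_\rho\subset B_r$, we have $\Psi_\rho\le(r/\rho)^d\,\Psi_r=q$. Applying (3) at radius $\rho$ gives
$$\lambda\ge K\rho^{-2m}(1-q)=\frac Kc\,r^{-2m}\,\Psi_r^{-\beta},$$
which is (4).

**Comparison with (1).** With $K/c$ in place of $C$, the first inequality in (1) is (3). The second follows from (4) if $\Psi_r\le q$. If $\Psi_r>q$, it follows from (3), because the mean value theorem and $\beta=q/(1-q)$ give
$$\Psi_r^{-\beta}-1\le\beta q^{-\beta-1}(1-\Psi_r)=c\,(1-\Psi_r).$$
Finally, from the definitions,
$$\frac{K}{cC}=\left(\frac{2\cdot4\cdots(2m)}{1\cdot3\cdots(2m-1)}\right)^2\Big(1+\frac1\beta\Big)^{-\beta}>\frac4e .\qquad\blacksquare$$

## 4. Proof of Theorem 2

We use two textbook facts about uniformly Lipschitz open sets.

First, restrictions of $C_c^\infty(\mathbb R^d)$ functions are dense in $H^1(\Omega)$ [AF, Theorem 3.22], and the trace map $H^1(\Omega)\to L^2(\partial\Omega)$ is bounded [Le, Theorem 18.40]. So we may assume $u\in C_c^\infty(\mathbb R^d)$.

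Second, the outer unit normal $\nu$ exists almost everywhere on $\partial\Omega$, and for Borel functions $f\ge0$ on $\partial\Omega$,
$$\int_{\mathbb R^d}\ \sum_{t\in(0,1]:\ x+th\in\partial\Omega}f(x+th)\ dx=\int_{\partial\Omega}f\,|h\cdot\nu|\,dS.\tag{8}$$
This is the area formula [EG, §3.3], applied on each Lipschitz graph to the map $(y,t)\mapsto y-th$, whose Jacobian is $|h\cdot\nu(y)|$.

**Proof of (5).** Fix $h$. For $x\in E_h$, let $y(x)\in\partial\Omega$ be the first point of the segment from $x$ to $x+h$ that is not in $\Omega$. The exit time is lower semicontinuous in $x$, so $y$ is measurable. With $g=\mathbf 1_\Omega\nabla u$, the fundamental theorem of calculus on the segment from $x$ to $y(x)$ gives
$$|u(x)|\le\int_0^1|h\cdot g(x+sh)|\,ds+|u(y(x))|.$$

As in Section 3, the first term has $L^2$ norm at most $\|h\cdot\nabla u\|$.

For the second term, note that the segment reaches $y(x)$ from inside $\Omega$. Hence $h\cdot\nu\ge0$ at $y(x)$ whenever the normal exists there. Apply (8) with $f=0$ where $h\cdot\nu<0$, and $f=u^2$ on the rest of $\partial\Omega$. Then $u(y(x))^2$ is one of the terms of the sum in (8), so $\int_{E_h}u(y(x))^2\,dx\le\int_{\partial\Omega}u^2(h\cdot\nu)_+\,dS$. Thus
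$$\|u\|_{L^2(E_h)}\le\|h\cdot\nabla u\|+\Big(\int_{\partial\Omega}u^2\,(h\cdot\nu)_+\,dS\Big)^{1/2}.$$

Take the root mean square over $h\in B_r$. By (6), the triangle inequality, (7), and then Cauchy–Schwarz,
$$(1-\Psi_r)^{1/2}\|u\|\le\frac{r}{\sqrt{d+2}}\,\|\nabla u\|+\sqrt{\kappa_d\,r}\;\|u\|_{L^2(\partial\Omega)}\le\Big(\frac{r^2}{d+2}+\frac{\kappa_d\,r}{\sigma}\Big)^{1/2}Q[u]^{1/2}.$$
This proves (5).

**Comparison with (2).** Log-convexity of the Gamma function gives $\Gamma(a+\frac12)\le\sqrt a\,\Gamma(a)$. Hence
$$\frac{v_{d-1}}{v_d}=\frac{\Gamma(\frac d2+1)}{\sqrt\pi\,\Gamma(\frac{d+1}2)}\le\sqrt{\frac{d+1}{2\pi}}.\tag{9}$$
Let $\theta=\sqrt{d/350}$. Since $2\pi(4+2\sqrt3)^2=350.05\ldots>350$, we obtain
$$d\kappa_d\le\sqrt{d/(2\pi)}\le(4+2\sqrt3)\,\theta.$$
With $s=\sigma r$, it follows that
$$d\sigma^2\Big(\frac{r^2}{d+2}+\frac{\kappa_d\,r}{\sigma}\Big)\le s^2+(4+2\sqrt3)\,\theta s=(\theta+2s)^2-(\theta-\sqrt3\,s)^2\le(\theta+2s)^2 .$$
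So (5) implies (2) with this $\theta$, and hence with every larger $\theta$. $\blacksquare$

## 5. The correction to the Robin bound is necessary

This section is not used in the proofs above. It carries out Batbold's box example [B, §1] for general $d$ and $\theta$.

**Proposition 3.** *Fix $d\ge2$ and $\theta>0$. If (2) holds for all bounded boxes $\Omega\subset\mathbb R^d$ and all $\sigma,r>0$, then $\theta^2>(d-1)/652$.*

*Proof.* Take $r=1$, $\sigma=\theta/2$ and $\Omega=(0,w)\times(0,L)^{d-1}$, where $w=v_d/(2v_{d-1})$. Every hyperplane section of a unit ball has measure at most $v_{d-1}$, so $\Psi_1\le wv_{d-1}/v_d=\frac12$. The right side of (2) is therefore at least $d/32$.

The trial function $u=1$ gives
$$\lambda\le\sigma\,\frac{|\partial\Omega|}{|\Omega|}=\theta\Big(\frac1w+\frac{d-1}{L}\Big).$$
Letting $L\to\infty$ and using (9), we get $d/32\le\theta/w\le\theta\sqrt{2(d+1)/\pi}$. Since $2048/\pi<652$,
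$$\theta^2\ge\frac{\pi}{2048}\cdot\frac{d^2}{d+1}>\frac{d-1}{652}.\qquad\blacksquare$$
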